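# The Brownian earthworm in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two reflected Brownian motions with a common driving noise move outside a ball of radius $r$ in the $d$-dimensional flat torus of side 2. For $d\ge3$ and $r\le1/4$, we prove that the pair converges exponentially fast to a unique stationary distribution off the diagonal, and that this distribution becomes uniform as $r\to0$. For $d=2$ and every $r<1$, we prove that the distance between the two motions tends to 0 exponentially fast. This settles three conjectures and a problem of Burdzy, Chen and Pal.

## 1. Introduction

A ball wandering at random through soil displaces every grain that it meets. Burdzy, Chen and Pal [BCP] asked whether such an "earthworm" eventually gathers the soil into lumps or leaves it evenly spread. We show that the answer depends on the dimension. In dimension two, all the soil is collected at one point. In higher dimensions, a small earthworm leaves the soil almost uniform.

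Here is the model. Let $\mathbb T_1=\mathbb R^d/(2\mathbb Z)^d$, $0<r<1$ and $D=\mathbb T_1\setminus\{|x|\le r\}$. Let $\mathbf n$ be the unit normal on $\partial D$ pointing into $D$. Given a $d$-dimensional Brownian motion $B$ and $x,y\in\overline D$, the *synchronous coupling* is the solution of

$$
X_t=x+B_t+\int_0^t\mathbf n(X_s)\,dL^X_s,\qquad
Y_t=y+B_t+\int_0^t\mathbf n(Y_s)\,dL^Y_s, \tag{1.1}
$$

where $L^X,L^Y$ are the local times on $\partial D$. We write $\mathbb P^{x,y}$ for its law and $P_t$ for its transition kernel.

The main theorem of [BCP] states that $\limsup_{t\to\infty}\operatorname{dist}(X_t,Y_t)>0$ a.s. if $x\neq y$, $d=3$ and $r$ is below an unspecified constant. Our first theorem strengthens this to exponential ergodicity, in every dimension $d\ge3$ and for an explicit range of radii.

**Theorem 1.1.** *Let $d\ge3$ and $r\le1/4$.*

*(i) The process $(X,Y)$ has exactly one stationary distribution $Q_r$ that gives no mass to the diagonal. Its support is $\overline D\times\overline D$. There are $c,C>0$, depending on $d$ and $r$, such that*

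$$
\|P_t((x,y),\cdot)-Q_r\|_{TV}\le \frac{Ce^{-ct}}{\operatorname{dist}(x,y)},\qquad x\ne y,\ t\ge0 .
$$

*(ii) If $x\ne y$, then a.s. $X$ and $Y$ never meet, and $t^{-1}\int_0^t\delta_{(X_s,Y_s)}\,ds\to Q_r$ weakly. In particular, $\liminf_{t\to\infty}\operatorname{dist}(X_t,Y_t)=0$ and $\limsup_{t\to\infty}\operatorname{dist}(X_t,Y_t)=\sqrt d$, the diameter of the torus.*

The case $d=3$ proves Conjecture 1.2 of [BCP]. Problem 1.3 of that paper asks whether its main theorem holds for $d=2$. The answer is negative for every radius.

**Theorem 1.2.** *Let $d=2$ and $0<r<1$. There is $c>0$ such that for all $x,y\in\overline D$, a.s.,*

$$
\limsup_{t\to\infty}t^{-1}\log\operatorname{dist}(X_t,Y_t)\le-c .
$$

The case $d=2$ was regarded in [BCP] as critical, because the Lyapunov exponent of the exterior of a disc in the plane is 0 [BCJ, Proposition 2.3]. We will see that in the torus it is strictly negative.

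To describe the soil as a whole, let $X^x$ be the solution started at $x$, with the same $B$ for all $x$. Put $\mathbf Q_{r,t}(A)=|\{x\in D:X^x_t\in A\}|$, where $|\cdot|$ is Lebesgue measure. The next theorem proves Conjectures 1.5 and 1.6 of [BCP] for all $d\ge3$.

**Theorem 1.3.** *Let $d\ge3$.*

*(i) As $r\to0$, $Q_r$ converges weakly to the uniform distribution on $\mathbb T_1\times\mathbb T_1$.*

*(ii) For $r\le1/4$, $\mathbf Q_{r,t}$ converges in distribution, as $t\to\infty$, to a random measure $\mathbf Q_r$ without atoms. As $r\to0$, $\mathbf Q_r$ converges weakly to Lebesgue measure on $\mathbb T_1$, in probability.*

For $d=2$ the limit $\mathbf Q_r$ also exists, but it is a single atom; see the end of Section 7. The one remaining conjecture of [BCP] concerns a Euclidean ball with many holes. Remark 6.3 shows that it needs an additional hypothesis.

We do not settle the case $d\ge3$, $1/4<r<1$. The constant $1/4$ comes from a crude lattice estimate, and we do not know whether the exponent stays positive as the ball comes close to touching itself.

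The closest earlier results, besides [BCP], are the following. Burdzy, Chen and Jones [BCJ] introduced the exponent for smooth bounded planar domains and proved exponential convergence when it has the contracting sign. Burdzy [B] proved an analogue of Theorem 1.3(i) for a modified model, in which the two particles are hard balls and so cannot approach each other. He identified positive recurrence as the missing ingredient in the present model, and expected that it would lead to the conjectures proved in Theorem 1.3. A lattice earthworm is studied in [BBPS].

Our proofs are based on Lyapunov functions of the form $|x-y|^{\mp p}$ times a function of position and direction. For smooth flows this idea goes back to Baxendale and Stroock [BS]; see [BBP] for its combination with Harris' theorem. Reflection creates a difficulty that smooth flows do not have: a vector $Y-X$ normal to the boundary is almost annihilated in a very short time. We absorb this loss with an explicit superharmonic function of the midpoint of $X$ and $Y$. Itô's formula then replaces the pathwise analysis of [BCP], from which we use only the values of two integrals.

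Section 2 collects standard tools, and Section 3 determines the sign of the exponent. Section 4 contains the estimates near the diagonal. Theorems 1.1, 1.2 and 1.3 are proved in Sections 5, 6 and 7. The lattice estimate is in the Appendix.

## 2. Preliminaries

### 2.1. General

From now on we rescale by $\rho=1/r$. The torus is $\mathbb T_\rho=\mathbb R^d/\Lambda$ with $\Lambda=2\rho\mathbb Z^d$, and its points are represented in $[-\rho,\rho]^d$. The boundary of $D$ is the unit sphere $S$, and $\mathbf n(x)=x$. We write $|S|$ for its area and $\mu$ for the uniform probability measure on it. The vector $y-x$ is a shortest representative. Let $\mathcal E=\overline D\times\overline D$ and $\mathcal E_*=\{(x,y)\in\mathcal E:x\ne y\}$. Positive constants $c,C$ may change from line to line.

The only stationary distribution of $X$ is uniform, and under it $\mathbb E L^X_t=t|S|/(2|D|)$. Itô's formula, applied to a smooth function supported near $S$ with normal derivative 1, gives

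$$
\sup_x\mathbb E^xL^X_t\le C(1+t), \tag{2.1}
$$

with the same $C$ for all $\rho\ge4$. For a constant $a$ and a smooth $g$, the Neumann problem $\Delta h=a$, $\partial_{\mathbf n}h=g$ has a smooth solution on $\overline D$ if $a|D|=-|S|\mu(g)$.

Define

$$
\mathcal L=\tfrac12\sum_i(\partial_{x_i}+\partial_{y_i})^2,\qquad
\mathcal N_1=x\cdot\nabla_x\ \text{ on }\{x\in S\},\qquad
\mathcal N_2=y\cdot\nabla_y\ \text{ on }\{y\in S\}.
$$

For smooth $f$,

$$
df(X,Y)=(\nabla_x+\nabla_y)f\cdot dB+\mathcal Lf\,dt+\mathcal N_1f\,dL^X+\mathcal N_2f\,dL^Y. \tag{2.2}
$$

Functions of $y-x$ behave as constants under $\mathcal L$.

### 2.2. Steering

Equations (1.1) have a unique solution when $B$ is replaced by any continuous path, which we call a *control*. The solution depends continuously on the starting points and the control, uniformly on bounded time intervals; see [LS] and [S], applied to the periodic lift of $D$.

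We say that $(x,y)$ can be *steered* into a set if some control takes it there. Controls can be reparametrized, so the time needed is irrelevant. Wiener measure has full support. Hence, if every point of a compact set $\mathcal K\subset\mathcal E$ can be steered into a relatively open set $O$, a finite covering argument gives

$$
\inf_{(x,y)\in\mathcal K}P_1((x,y),O)>0. \tag{2.3}
$$

We use two kinds of controls. A *translation* moves both points rigidly within $\overline D$. A *push of length $t$ at $n\in S$* is the control $u\mapsto-un$, $0\le u\le t$, applied when $X=n$. If $Y$ is not obstructed, the push leaves $X$ at $n$ and subtracts $tn$ from $Y-X$. Pushing $Y$ at $n$ adds $tn$ instead.

### 2.3. Endpoints of excursions

For $x\in S$, let $H^x(dy)$ be the normal derivative at $x$ of harmonic measure in $D$. This is the distribution of the endpoint under the excursion law of [BCP]. It has a density bounded by $C_\rho|x-y|^{-d}$. If a smooth function $f$ on $S$ vanishes at $x$ together with its gradient, and $u_f$ is its harmonic extension to $D$, then

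$$
\partial_{\mathbf n}u_f(x)=H^x(f). \tag{2.4}
$$

## 3. The sign of the exponent in every dimension

For a unit vector $v$, let $f_v(y)=-\frac12\log(1-(y\cdot v)^2)$, $y\in S$. This is the loss of logarithmic length when $v$ is projected onto the tangent space at $y$. For $x\in S$ and $v\perp x$, set

$$
\lambda(x,v)=1-H^x(f_v).
$$

The term 1 is the expansion due to curvature. For $d=3$ this is the exponent $1+\lambda_\rho$ of [BCP]. For $d=2$ we use complex notation, so that $v=\pm ix$.

**Theorem 3.1.** *(i) If $d\ge3$ and $\rho\ge4$, then $\lambda(x,v)\ge\gamma:=1/30$ for all $x\in S$ and all unit $v\perp x$.*

*(ii) If $d=2$ and $\rho>1$, then $\bar\lambda:=\int_S\lambda(x,ix)\,\mu(dx)<0$.*

Each $f_v$ is an increasing limit of smooth, even, nonnegative functions that vanish on $\{y\cdot v=0\}$. We use this to extend formulas for smooth functions to $f_v$.

For (i) we compare $D$ with the exterior of the ball in $\mathbb R^d$. If $f=\sum_lf_l$ is an expansion in spherical harmonics, put

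$$
w_f(x)=\sum_{l\ge1}|x|^{2-d-l}f_l(x/|x|)
=\int_S\frac{|x|^2-1}{|x-y|^d}f(y)\,\mu(dy)-\mu(f)|x|^{2-d},\qquad |x|>1 .
$$

Let $\widehat H^x(dy)=(2|x-y|^{-d}+d-2)\,\mu(dy)$. For $f$ as in (2.4),

$$
\widehat H^x(f)=\partial_{\mathbf n}w_f(x)=-\sum_{l\ge1}(l+d-2)f_l(x). \tag{3.1}
$$

The following lemma is proved in the Appendix.

**Lemma 3.2.** *Let $d\ge3$ and $\rho\ge4$. For every smooth even $f$ on $S$,*

$$
\sup_S|\partial_{\mathbf n}u_f-\partial_{\mathbf n}w_f|\le\tfrac4{21}(d-1)\,\|f-\mu(f)\|_{L^2(\mu)} .
$$

*Proof of Theorem 3.1.* (i) We first show that $\widehat H^x(f_v)<0.775$. For $d=3$, the two integrals in [BCP, Lemma 3.2] correspond to the two terms of $\widehat H^x$, and they give

$$
\widehat H^x(f_v)=\big(1-\sqrt2+\log(1+\sqrt2)\big)+(1-\log2)=0.7740\ldots
$$

Let $d\ge4$ and $t=y\cdot v$. The functions $t^2-\frac1d$ and $t^4-\frac{6t^2}{d+4}+\frac3{(d+2)(d+4)}$ are spherical harmonics of degrees 2 and 4. So (3.1) gives $\widehat H^x(t^2)=1$ and $\widehat H^x(t^4)=3/(d+4)$.

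Write $t=\omega\sin\alpha$, where $\alpha$ is the angle between $x$ and $y$. In these variables $\widehat H^x$ is a product measure, and $\omega$ is distributed as a coordinate of a uniform point of $S^{d-2}$. For $k\ge2$ we have $\sin^{2k}\alpha\le\sin^4\alpha$, and therefore

$$
\widehat H^x(t^{2k})\le\widehat H^x(t^4)\,\frac{\mathbb E\omega^{2k}}{\mathbb E\omega^4}
=\frac3{d+4}\prod_{j=2}^{k-1}\frac{2j+1}{2j+d-1}\le\frac38\cdot\frac5{2k+1}.
$$

Since $f_v=\sum_{k\ge1}t^{2k}/(2k)$, we get $\widehat H^x(f_v)\le\frac12+\frac{15}8(\frac56-\log2)<0.763$.

Under $\mu$, the variable $1-t^2$ has the beta distribution with parameters $a=(d-1)/2$ and $1/2$. The variance of its logarithm is

$$
\sum_{j\ge0}\big[(a+j)^{-2}-(a+j+\tfrac12)^{-2}\big]\le a^{-2}.
$$

Thus $\|f_v-\mu(f_v)\|_{L^2(\mu)}\le1/(d-1)$. Lemma 3.2 now yields $H^x(f_v)\le0.775+4/21<29/30$.

(ii) We transfer the problem to a disc, where the fourfold symmetry allows us to apply Jensen's inequality.

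Let $\wp$ be the Weierstrass function of $\Lambda$. It identifies exactly the points $z$ and $-z$ of the torus, it has no critical points on $S$, and $\wp(iz)=-\wp(z)$. Hence $\wp(D)$ is a bounded domain with an analytic Jordan boundary. It is symmetric about $0=\wp(\rho+i\rho)$, so a Riemann map onto the unit disc that fixes 0 is odd. Let $\Phi$ be this map composed with $\wp$. Then $\Phi(iz)=-\Phi(z)$, and $\Phi$ maps $S$ two-to-one onto the unit circle.

Write $\Phi(e^{i\alpha})=e^{-i\beta(\alpha)}$. The function $\beta$ is an increasing diffeomorphism with $\beta(\alpha+\pi/2)=\beta(\alpha)+\pi$. Define $\Theta$ by $\Theta(\beta(\alpha))=2\alpha$. Then $\Theta$ is increasing and

$$
\Theta(\beta+\pi)=\Theta(\beta)+\pi. \tag{3.2}
$$

An even function on $S$ is a function of $\Phi$, and its harmonic extension is the pullback of a harmonic function in the disc. The normal derivative of the Poisson kernel of the disc at angular separation $t$ is $1/(4\pi\sin^2(t/2))$. Also, $f_{ix}(e^{i\alpha'})=-\log|\cos(\alpha'-\alpha)|$ for $x=e^{i\alpha}$. So, with $\beta=\beta(\alpha)$,

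$$
\lambda(x,ix)=1+\beta'(\alpha)\int_{-\pi}^{\pi}\log\Big|\cos\frac{\Theta(\beta+t)-\Theta(\beta)}2\Big|\,\frac{dt}{4\pi\sin^2(t/2)} .
$$

Averaging over $\alpha\in[0,\pi]$ gives

$$
\bar\lambda=1+\frac1{2\pi}\int_{-\pi}^\pi\bigg[\frac1{2\pi}\int_0^{2\pi}\log\Big|\cos\frac{\Theta(\beta+t)-\Theta(\beta)}2\Big|\,d\beta\bigg]\frac{dt}{\sin^2(t/2)} .
$$

Fix $|t|<\pi$. By (3.2), the increment $\Theta(\beta+t)-\Theta(\beta)$ lies in $(-\pi,\pi)$, and its mean over $\beta$ is $t$. The function $\log\cos(\cdot/2)$ is strictly concave on that interval. (A similar averaging at fixed $t$ is used for knot energies in [ACFGH].) Jensen's inequality and an integration by parts give

$$
\bar\lambda\le1+\frac2\pi\int_0^{\pi/2}\frac{\log\cos u}{\sin^2u}\,du=1-\frac2\pi\int_0^{\pi/2}\cot u\,\tan u\,du=0 .
$$

Equality would make $\Theta(\beta)-\beta$ constant, so that $\Phi(z)$ would be a nonzero multiple of $z^{-2}$ on $S$. By analytic continuation, the periodic lift of $\Phi$ would be a nonzero multiple of $z^{-2}$ throughout its domain. This is impossible. ∎

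## 4. Synchronous couplings near the diagonal

For nearby points $x\ne y$ in $\overline D$ we use the coordinates

$$
\varepsilon=|y-x|,\qquad v=(y-x)/\varepsilon,\qquad m=x+\varepsilon v/2,
$$

always with $\varepsilon<\min(1,\rho-1)$. Our test functions are symmetric in $x$ and $y$, so it is enough to study $\mathcal N:=\mathcal N_1$. For $x\in S$, put

$$
\xi=x\cdot v,\qquad s=m\cdot v=\xi+\varepsilon/2 .
$$

Since $|y|^2=1+2\varepsilon s$, we have $s\ge0$. Direct differentiation gives

$$
\mathcal Nm=\frac x2,\qquad
\mathcal N\log\varepsilon=\frac12-\frac s\varepsilon,\qquad
\mathcal Nv=-\frac{x-\xi v}{\varepsilon},\qquad
\mathcal N(m\cdot v)=\frac\xi2-\frac{1-\xi^2}\varepsilon. \tag{4.1}
$$

The large term $-s/\varepsilon$ describes the projection of $y-x$ onto the tangent space. The first lemma shows that a harmonic correction cancels a prescribed fraction of it.

Let $\eta:\mathbb R\to[0,1]$ be smooth and even, with compact support in $(-1,1)$. Set

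$$
G(s)=-\int_0^s\frac{u\,\eta(u)}{1-u^2}\,du,\qquad g_v(y)=G(y\cdot v).
$$

Then $-f_v\le g_v\le0$ on $S$. Let $\varphi(\cdot,v)$ be the harmonic extension of $g_v$ to $D$, and let $\bar\varphi=\frac12(\varphi(x,v)+\varphi(y,v))$. This function is symmetric, bounded and nonpositive, and $\mathcal L\bar\varphi=0$.

**Lemma 4.1.** *Let $d\ge2$ and $x\in S$. Let $v'$ be a unit vector orthogonal to $x$ and nearest to $v$. Then*

$$
\mathcal N(\log\varepsilon+\bar\varphi)=\frac{1+H^x(g_{v'})}2-\frac s\varepsilon\,(1-\eta(s))+O(s+\varepsilon).
$$

*For $\rho\ge4$, the implied constant depends only on $d$ and $\eta$.*

*Proof.* The derivatives of $\varphi$ in $v$ are the harmonic extensions of the derivatives of $g_v$. By the maximum principle and boundary Schauder estimates, all derivatives of $\varphi$ of order at most 2 are bounded near $S$. The bounds are uniform in $\rho\ge4$.

We have $|y|-1\le\varepsilon s$, $y\cdot v=\xi+\varepsilon$ and $y-(y\cdot v)v=x-\xi v$. So the spherical gradients in $v$ are

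$$
\nabla_v\varphi(x,v)=G'(\xi)(x-\xi v),\qquad
\nabla_v\varphi(y,v)=G'(\xi+\varepsilon)(x-\xi v)+O(\varepsilon s).
$$

By (4.1),

$$
\mathcal N\bar\varphi=\frac12\partial_{\mathbf n}\varphi(x,v)-\frac{1-\xi^2}{\varepsilon}\cdot\frac{G'(\xi)+G'(\xi+\varepsilon)}2+O(s).
$$

The last fraction equals $G'(s)+O(\varepsilon^2)$. Moreover, $G'(s)=O(s)$ and $s^2-\xi^2=O(\varepsilon)$. The middle term is therefore

$$
-(1-s^2)G'(s)/\varepsilon+O(s+\varepsilon)=s\eta(s)/\varepsilon+O(s+\varepsilon).
$$

Finally, $|v-v'|\le2|\xi|$, so (2.4) gives $\partial_{\mathbf n}\varphi(x,v)=H^x(g_{v'})+O(s+\varepsilon)$. Add the formula for $\mathcal N\log\varepsilon$. ∎

For the rest of this section, $d\ge3$ and $\rho\ge4$, and **no constant depends on $\rho$**.

The correction $\bar\varphi$ does nothing when $v$ is almost normal to $S$, since then $\eta(s)=0$. To handle this case, fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. Define

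$$
R_\pm=|m\mp v|,\qquad U=\chi(|m|)\big(R_+^{-1/2}+R_-^{-1/2}\big).
$$

We have $m-v=x-(1-\varepsilon/2)v$ and $m+v=y+(1-\varepsilon/2)v$. Hence $R_\pm\ge\varepsilon/2$, so $U$ is smooth off the diagonal and $U\le C\varepsilon^{-1/2}$. If $|m|\le2$, then $R_\pm\le3$ and $U\ge1$. For $x\in S$,

$$
R_+^2=\varepsilon^2/4+(2-\varepsilon)(1-\xi). \tag{4.2}
$$

In particular, for $x\in S$ and $a\in(0,1)$,

$$
U\ge(4a)^{-1/4}\quad\text{if } s\ge1-a\text{ and }\varepsilon\le a. \tag{4.3}
$$

**Lemma 4.2.** *There is a smooth function $q(m)$ with $0\le q\le C$ such that $W=U+q$ satisfies*

$$
\mathcal LW\le-\frac U{72},\qquad \mathcal NW\le C_1-\frac{sU}{36\,\varepsilon}.
$$

*Proof.* By (4.1), $\mathcal NR_\pm^2=1+\varepsilon\xi/2\mp\xi\pm2(1-\xi^2)/\varepsilon$. Thus

$$
-4\,\mathcal NU=\frac{1-\xi+\varepsilon\xi/2}{R_+^{5/2}}+\frac{1+\xi+\varepsilon\xi/2}{R_-^{5/2}}+\frac{2(1-\xi^2)}\varepsilon\big(R_+^{-5/2}-R_-^{-5/2}\big).
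$$

Since $-1/2\le\xi\le1$, the first numerator is at least $\varepsilon/2$, the second is positive, and $2(1-\xi^2)\ge1-\xi$. Since $R_-^2-R_+^2=4s\ge0$,

$$
R_+^{-5/2}-R_-^{-5/2}\ge R_+^{-5/2}\big(1-R_+^2/R_-^2\big)\ge\tfrac{4s}9R_+^{-5/2}.
$$

Using $4s/9\le1$ and then (4.2), we obtain

$$
-4\,\mathcal NU\ge\frac{4s}9R_+^{-5/2}\Big(\frac\varepsilon2+\frac{1-\xi}\varepsilon\Big)\ge\frac{2s}{9\varepsilon}R_+^{-1/2}\ge\frac{sU}{9\varepsilon}.
$$

In the interior, $\mathcal L=\frac12\Delta_m$ and $\Delta_mR_\pm^{-1/2}=-\frac12(d-\frac52)R_\pm^{-5/2}$. Hence $\mathcal LU\le-U/72$ for $|m|\le2$. For $2\le|m|\le3$, both $U$ and $\mathcal LU$ are bounded.

Choose a smooth nonincreasing function $\kappa$ that vanishes on $[7/2,\infty)$ and has $\kappa'<0$ on $[2,3]$. Note that $|m|\ge1/2$, and put $q(m)=A\int_{1/2}^{|m|}\kappa(u)u^{1-d}\,du$. Then $\Delta q=A|m|^{1-d}\kappa'(|m|)\le0$, and $\mathcal Nq$ is bounded. A sufficiently large $A$ gives both inequalities. ∎

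We now combine the two corrections into a function that blows up on the diagonal and has nonpositive drift.

**Lemma 4.3.** *There are $p\in(0,1/2]$, $\varepsilon_0\in(0,1)$ and a smooth symmetric function $V_0$ on $\{0<\varepsilon\le\varepsilon_0\}$ such that*

$$
\varepsilon^{-p}\le V_0\le C\varepsilon^{-p}(1+U),\qquad
\mathcal LV_0\le-c\,\varepsilon^{-p}U,\qquad
\mathcal NV_0\le-c\,\varepsilon^{-p}(1+s/\varepsilon).
$$

*Proof.* Take $\eta=1$ on $[0,1-a]$, and set

$$
\Psi=\delta W-\bar\varphi\ge0,\qquad V_0=\varepsilon^{-p}(1+p\Psi),
$$

with $\delta,a,p$ to be chosen. The first two assertions follow from Lemma 4.2 and $\mathcal L\bar\varphi=0$. For the third, we compute

$$
p^{-1}\varepsilon^p\mathcal NV_0=-\mathcal N(\log\varepsilon+\bar\varphi)+\delta\,\mathcal NW+p\Psi\,(s/\varepsilon-\tfrac12).
$$

Theorem 3.1(i) gives $1+H^x(g_{v'})\ge\gamma$. So Lemmas 4.1 and 4.2 bound the right-hand side by

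$$
-\frac\gamma2+\delta C_1+C_2\varepsilon+\frac s\varepsilon\Big[(1-\eta(s))+p\Psi+C_2\varepsilon-\frac{\delta U}{36}\Big],
$$

where $C_2$ depends on $\eta$. Recall that $U\ge1$ here. We choose the parameters in the following order.

1. Choose $\delta$ with $\delta C_1\le\gamma/8$.
2. Choose $a$ with $(4a)^{1/4}\le\delta/144$, and fix $\eta$. By (4.3), $1-\eta(s)\le\delta U/144$ when $\varepsilon\le a$.
3. Since $\Psi\le CU$ for $x\in S$, choose $p$ with $p\Psi\le\delta U/144$.
4. Choose $\varepsilon_0\le a$ with $C_2\varepsilon_0\le\min(\gamma/8,\delta/144)$.

The bound is then at most $-\gamma/4-\delta s/(144\varepsilon)$. ∎

We fix a smooth cutoff $\theta(\varepsilon)\in[0,1]$ that equals 1 for $\varepsilon\le\varepsilon_0/2$ and 0 for $\varepsilon\ge\varepsilon_0$.

## 5. Positive recurrence in dimensions three and higher

In this section $d\ge3$ and $\rho\ge4$, and constants may depend on $\rho$. We use the following form of Harris' theorem [HM]. Suppose that a Markov kernel $P$ and a finite function $V\ge1$ satisfy $PV\le\alpha V+C$ with $\alpha<1$. Suppose also that on each sublevel set of $V$, the measures $P(z,\cdot)$ dominate a common nonzero measure. Then $P$ has a unique invariant probability measure $Q$, the integral $\int V\,dQ$ is finite, and $\|P^n(z,\cdot)-Q\|_{TV}\le Ce^{-cn}V(z)$.

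**Lemma 5.1.** *If $x\ne y$, then $X$ and $Y$ never meet, a.s. There is a continuous $V:\mathcal E_*\to[1,\infty)$ with compact sublevel sets such that $V\le C/|x-y|$ and $P_tV\le e^{-ct}V+C(1+t)$.*

*Proof.* Let $h\ge0$ solve $\Delta h=-2$, $\partial_{\mathbf n}h=2|D|/|S|$. For small $\delta'>0$, put

$$
V=1+\theta(\varepsilon)\big[V_0+\delta'\varepsilon^{-p}(h(x)+h(y))\big].
$$

Then $V\le C/\varepsilon$, and $V\ge\varepsilon^{-p}$ near the diagonal. By (4.1), $\mathcal N[\varepsilon^{-p}(h(x)+h(y))]\le C\varepsilon^{-p}(1+s/\varepsilon)$. So Lemma 4.3 gives $\mathcal N_iV\le C$ if $\delta'$ is small. It also gives

$$
\mathcal LV\le-\theta\varepsilon^{-p}(cU+2\delta')\le-c(V-1).
$$

Let $T_n=\inf\{t:|X_t-Y_t|\le1/n\}$. By (2.1) and (2.2),

$$
\mathbb E^{x,y}\big[e^{c(t\wedge T_n)}V(X_{t\wedge T_n},Y_{t\wedge T_n})\big]\le V(x,y)+Ce^{ct}(1+t).
$$

Thus $\mathbb P^{x,y}(T_n\le t)=O(n^{-p})$, and the processes do not meet. Fatou's lemma gives the bound on $P_tV$. ∎

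The next lemma says that the earthworm can move two distinct grains to any two distinct positions.

**Lemma 5.2.** *Every point of $\mathcal E_*$ can be steered to every other point of $\mathcal E_*$.*

*Proof.* For $z\ne0$, the set $\Omega_z=\{x:x,\,x+z\in\overline D\}$ is path connected. If $|z|>2$, it is the torus with two balls removed, and their closures are disjoint. If $|z|\le2$, both balls lie in the ball of radius 2 about $-z/2$. Its complement is connected, and it can be reached within $\Omega_z$ by moving perpendicularly away from the line through the two centers. So translations connect all pairs with the same difference $z$, and we only need to control $z$.

While $|z|>2$, we can push $X$ at any $n\in S$ without obstructing $Y$. Hence $z$ can follow any polygonal path in the connected set $\{|z|>2\}\subset\mathbb T_\rho$.

If $0<|z|\le2$, push at some $n\perp z$ with length $|z|^2/4$. The point $Y$ is unobstructed, because $(1-u)^2+|z|^2>1$ for $0\le u\le|z|^2/4$. This increases $|z|^2$ by $|z|^4/16$, so finitely many such pushes give $|z|>2$.

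Finally, any $z$ with $0<|z|\le2$ is reached from $3z/|z|$ by a push at $z/|z|$. ∎

The noise has only $d$ dimensions. We get a density in all $2d$ dimensions from the rotation invariance of the sphere.

**Lemma 5.3.** *There is a nonempty open set $O\subset\mathcal E_*$ such that for all $(x,y)\in O$, the measure $P_4((x,y),\cdot)$ dominates a fixed positive multiple of Lebesgue measure on $O$.*

*Proof.* Let $K_t=\int_0^t\mathbf n(X_u)\,dL^X_u$ and $A=\{3/2\le|x|\le2\}$. On $\mathbb R^d\setminus\{0\}$ define

$$
\sigma(dk)=\int_A\mathbb P^x\Big(K_{1/3}\in dk,\ X_{1/3}\in A,\ \sup_{t\le1/3}|X_t|<\tfrac52,\ \sup_{t\le1/3}|K_t|<\tfrac12\Big)\,dx .
$$

This measure is rotation invariant, and it is nonzero by Section 2.2.

The transition density at time $1/3$ of Brownian motion killed on leaving $\{1<|x|<5/2\}$ is bounded below on $A\times A$. Use this bound in the first and last thirds of a unit time interval, and use $\sigma$ in the middle third. Repeating four times gives, for all $x\in A$,

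$$
\mathbb P^x\Big(X_4\in dx',\ K_4\in dk,\ \sup_{t\le4}|X_t|<\tfrac52,\ \sup_{t\le4}|K_t|<2\Big)\ge c\,\mathbf 1_A(x')\,dx'\,\sigma^{*4}(dk). \tag{5.1}
$$

The convolution of the uniform measures on two spheres is absolutely continuous. So $\sigma*\sigma$ has an even density $f$. The function $(f\wedge1)*(f\wedge1)$ is continuous and positive at 0. Hence $\sigma^{*4}(dk)\ge c\,dk$ on $\{|k|<2\delta\}$ for some $\delta\in(0,1)$.

Let $z_*=(\rho,\dots,\rho)$ and $O=\{(x,x+z):x\in\operatorname{int}A,\ |z-z_*|<\delta\}$. Start in $O$. On the event in (5.1), the point $X_t+z-K_t$ stays at distance at least $4\sqrt3-1-\frac52-2>1$ from the origin, so it equals $Y_t$. Thus $Y_4-X_4=z-K_4$, and the lemma follows. ∎

*Proof of Theorem 1.1.* By (2.3) and Lemmas 5.2 and 5.3, the kernel $P_5$ satisfies the minorization condition on every compact subset of $\mathcal E_*$. By Lemma 5.1, Harris' theorem applies to $P_5$ on $\mathcal E_*$. Let $Q$ be the invariant measure.

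Each $QP_t$ is also $P_5$-invariant, so $QP_t=Q$. The total variation distance to $Q$ is nonincreasing in time, and this gives the estimate in (i) for all $t$. By Lemma 5.2 and (2.3), $Q=QP_1$ charges every nonempty open subset of $\mathcal E$.

For continuous $f$, the event that $t^{-1}\int_0^tf(X_s,Y_s)\,ds\to Q(f)$ is shift invariant. It has $\mathbb P^Q$-probability 1 by the ergodic theorem. Convergence in total variation shows that it also has $\mathbb P^{x,y}$-probability 1 whenever $x\ne y$. Taking a countable dense set of functions $f$ proves the weak convergence in (ii). The assertions about the distance follow because $Q$ has full support. ∎

## 6. Convergence of synchronous couplings in the two-dimensional torus

In this section $d=2$, $\rho>1$, and constants may depend on $\rho$. The first lemma shows that the diagonal attracts nearby pairs.

**Lemma 6.1.** *There are $c,\varepsilon_1>0$ such that if $|x-y|<\varepsilon_1$, then*

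$$
\mathbb P^{x,y}\big(|X_t-Y_t|\le e^{-ct}\text{ for all }t\ge0\big)\ge1/2 .
$$

*Proof.* In Lemma 4.1 take $\eta\le1-a$, with equality on $[0,1-a]$. The function $\ell(x)=1+H^x(g_{ix})$ is smooth by (2.4). By dominated convergence, $\mu(\ell)\to\bar\lambda<0$ as $a\to0$. Fix $a>0$ with $\mu(\ell)<0$, and solve

$$
\Delta h=\frac{|S|\,\mu(\ell)}{2|D|},\qquad\partial_{\mathbf n}h=-\ell+\frac{\mu(\ell)}2 .
$$

Put $\Psi=\bar\varphi+\frac12(h(x)+h(y))$ and $V=\varepsilon^p(1+p\Psi)$. The function $\Psi$ is bounded, and $\mathcal L\Psi$ is a negative constant. So for small $p$ we have $\varepsilon^p/2\le V\le2\varepsilon^p$ and $\mathcal LV\le-c'V$ with $c'>0$. Lemma 4.1 and (4.1) give

$$
p^{-1}\varepsilon^{-p}\mathcal NV\le\frac{\mu(\ell)}4-\frac{as}\varepsilon+C(s+\varepsilon)+Cp\Big(1+\frac s\varepsilon\Big).
$$

This is negative for $\varepsilon\le\varepsilon_2$, provided $p$ and $\varepsilon_2<1$ are small.

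Set $V=0$ on the diagonal, which is absorbing. By (2.2) and localization, $e^{c't}V(X_t,Y_t)$, stopped when the distance reaches $\varepsilon_2$, is a nonnegative supermartingale. It reaches $\varepsilon_2^p/2$ with probability at most $4(\varepsilon_1/\varepsilon_2)^p$, which is less than $1/2$ for small $\varepsilon_1$. If it never reaches that level, then $|X_t-Y_t|<\varepsilon_2e^{-c't/p}$ for all $t$. ∎

Next we bring any two points close together. For bounded Euclidean domains this was done in [BCJ, Lemma 3.1]. On the torus we use the free corridors between the rows of discs.

**Lemma 6.2.** *For every $a_0>0$, every point of $\mathcal E$ can be steered into $\{|x-y|<a_0\}$.*

*Proof.* *Step 1.* We put both points on one horizontal line. Call the second coordinate, modulo $2\rho$, the height. After a small vertical move, neither point has height 0.

A *sweep* is the control $u\mapsto(u,0)$, run for a sufficiently long time. A point with height in $[1,2\rho-1]$ moves freely. A point with height in $(0,1)$ meets a disc and slides to its top, since its angle $\vartheta$ from the leftmost point obeys $\vartheta'=\sin\vartheta$. It then stays at height 1. Heights in $(-1,0)$ are symmetric. After one sweep, both heights therefore lie in $[1,2\rho-1]$.

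Now apply a downward control of length $1/2$, followed by a sweep. This replaces each height $h$ by $\max(h-\frac12,1)$. After finitely many repetitions, both heights equal 1.

*Step 2.* We reduce the horizontal distance. Exchanging the points if necessary, assume that $y-x=(a,0)$ with $a_0\le a\le\rho$. Let $n_\pm=(\pm1,\sqrt{15})/4$.

Translate the pair horizontally and then downward until $x=n_+$. The abscissa of $y$ is at distance at least $\frac14+\min(a_0,\frac12)$ from $2\rho\mathbb Z$, so $y$ stays away from the discs. Push $x$ with a small length $t$, and raise the pair back into the corridor. In the same way, translate until $y=n_-$ and push $y$ with length $t$. The difference is now

$$
(a,0)-tn_++tn_-=(a-t/2,\,0).
$$

Raise the pair to height 1. All these moves are unobstructed for some $t>0$ that depends only on $a_0$ and $\rho$. Finitely many repetitions make $a<a_0$. ∎

*Proof of Theorem 1.2.* Let $F$ be the event that $\limsup t^{-1}\log|X_t-Y_t|\le-c$, with $c$ from Lemma 6.1. This event is shift invariant. By (2.3) and the two lemmas, $\inf_{\mathcal E}\mathbb P^{x,y}(F)>0$. Lévy's zero-one law gives $\mathbb P^{X_t,Y_t}(F)\to\mathbf 1_F$ a.s., so $F$ has probability 1. ∎

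**Remark 6.3.** Convergence also occurs in some of the domains in Conjecture 1.4 of [BCP]. Let $D_1$ be the open unit ball of $\mathbb R^3$ with $k$ disjoint closed balls of radius $r$ removed from it. The conjecture predicts non-convergence when $k$ is large and the holes are well separated relative to $r$.

Let $Z=Y-X$. Let $L^{\rm in}$ and $L^{\rm out}$ be the combined local times of $X$ and $Y$ on the holes and on the outer sphere. For $y\in\overline{D_1}$, the quantity $-2(y-x)\cdot\mathbf n(x)$ is at most $|y-x|^2/r$ when $x$ is on a hole. It is at most $-|y-x|^2$ when $x$ is on the outer sphere. Hence

$$
|Z_t|^2\le|Z_0|^2\exp\big(L^{\rm in}_t/r-L_t^{\rm out}\big).
$$

By the ergodic theorem, the exponent divided by $t$ tends to $4\pi(kr-1)/|D_1|$. So $Z_t\to0$ a.s. whenever $kr<1$, and the conjecture needs a lower bound on $kr$.

## 7. Stationary distributions for a small earthworm

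In this section $d\ge3$, all limits are taken as $\rho\to\infty$, and constants do not depend on $\rho$. Let $Q$ be the stationary distribution on $\mathcal E_*$. Define

$$
\nu=|D|\,Q,\qquad\beta_1(\cdot)=|D|\,\mathbb E^Q\int_0^1\mathbf 1_{\{(X_t,Y_t)\in\,\cdot\,\}}\,dL^X_t,
$$

and define $\beta_2$ in the same way with $L^Y$. Both marginals of $\nu$ are Lebesgue measure on $D$, and each $\beta_i$ has mass $|S|/2$. By (2.2), every smooth $f$ on $\mathcal E$ satisfies

$$
\int\mathcal Lf\,d\nu+\int\mathcal N_1f\,d\beta_1+\int\mathcal N_2f\,d\beta_2=0. \tag{7.1}
$$

We remove the boundary terms from $Y-X$ with a corrector, as in periodic homogenization. Let $\Gamma_1$ be a Green function of $\mathbb T_1$, normalized so that $\Gamma_1(x)-|x|^{2-d}$ is smooth on $[-1,1]^d$. Put $\Gamma(x)=\rho^{2-d}\Gamma_1(x/\rho)$, so that

$$
\Delta\Gamma=(d-2)|S|\,\big(|\mathbb T_\rho|^{-1}-\delta_0\big).
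$$

The vector field $\psi=-\nabla\Gamma/((d-1)(d-2))$ is harmonic in $D$, and $|\psi|\le C$ there. Its Jacobian matrix $J$ is symmetric, and

$$
J(x)=J_\infty(x)+O(\rho^{-d}),\qquad J_\infty(x)=\frac{I-d\,xx^T/|x|^2}{(d-1)|x|^d}.
$$

In particular, $|J(x)|\le C|x|^{-d}$, and $\partial_{\mathbf n}\psi=-\mathbf n+O(\rho^{-d})$ on $S$.

Let $M=y-x+\psi(y)-\psi(x)\in\mathbb T_\rho$ and $A=J(y)-J(x)$. We use the Hilbert–Schmidt norm for matrices, and note that $\int|A|^2d\nu\le C$. For smooth $F$ on $\mathbb T_\rho$, formula (7.1) with $f=F(M)$ gives

$$
\Big|\int\operatorname{tr}\big(A\,\nabla^2F(M)\,A\big)\,d\nu\Big|\le C\rho^{-d}\|\nabla F\|_\infty . \tag{7.2}
$$

The main step is to show that when the earthworm is near one grain, it is unlikely to be near the other.

**Lemma 7.1.** *For every $b<\infty$, $\nu(|x|\le b,\ |y|\le b)\to0$.*

*Proof.* Let $\mathcal E_\infty=\{x\in\mathbb R^d:|x|\ge1\}^2$. Call a relatively open subset of $\mathcal E_\infty$ *negligible* if $\nu(\mathcal K)\to0$ for each of its compact subsets $\mathcal K$. We must show that $\mathcal E_\infty$ is negligible.

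*Step 1.* We show that $\{y\ne\pm x\}$ is negligible. Let $F(z)=\chi(4|z|/\rho)(1+|z|^2)^{1/2}$, with $\chi$ as in Section 4. Then $|\nabla F|\le C$ and

$$
\nabla^2F(z)\ge\big[(1+|z|^2)^{-3/2}\,\mathbf 1_{\{|z|\le\rho/2\}}-C/\rho\big]I .
$$

By (7.2), $\int_{\{|x|,|y|\le b\}}|A|^2\,d\nu\to0$ for every $b$. The only negative eigenvalue of $J_\infty(x)$ is $-|x|^{-d}$, with eigenvector $x$. So $J_\infty(x)=J_\infty(y)$ only when $y=\pm x$, and the claim follows.

*Step 2.* Suppose that every point of a compact set $\mathcal K\subset\mathcal E_\infty$ can be steered, in $\mathcal E_\infty$, into a negligible set $O$. We show that

$$
(\nu+\beta_1+\beta_2)(\mathcal K)\to0. \tag{7.3}
$$

Use controls that reach $O$ by time $1/2$ and then stop. As in Section 2.2, there are $c>0$, a bounded set, and a compact $\mathcal K'\subset O$ with the following property. From every point of $\mathcal K$, with probability at least $c$, the pair stays in the bounded set during $[0,1]$ and in $\mathcal K'$ during $[1/2,1]$. The same then holds in $\mathbb T_\rho$ for all large $\rho$.

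Let $T$ be the hitting time of $\mathcal K$. The strong Markov property gives

$$
\tfrac c2\,\mathbb P^Q(T\le1)\le\mathbb E^Q\int_0^2\mathbf 1_{\mathcal K'}(X_t,Y_t)\,dt=2Q(\mathcal K').
$$

By (2.1), the left-hand side of (7.3) is at most $C|D|\,\mathbb P^Q(T\le1)\le C\nu(\mathcal K')$, which tends to 0.

*Step 3.* We rule out concentration near the diagonal. A small translation perpendicular to $x$ takes $(x,-x)$ into $\{y\neq\pm x\}$. By Steps 1 and 2, (7.3) therefore holds for every compact set disjoint from the diagonal.

The function $\theta V_0$ is $Q$-integrable, because it is bounded by the function $V$ of Lemma 5.1. By Lemma 4.3,

$$
\mathcal L(\theta V_0)\le-c\,\mathbf 1_{\{\varepsilon\le\varepsilon_0/2,\ |m|\le2\}},\qquad
\mathcal N_i(\theta V_0)\le C\,\mathbf 1_{\{\varepsilon_0/2\le\varepsilon\le\varepsilon_0\}} .
$$

Apply (2.2) under $\mathbb P^Q$, with localization and Fatou's lemma, to get

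$$
\nu(\varepsilon\le\varepsilon_0/2,\ |m|\le2)\le C(\beta_1+\beta_2)(\varepsilon_0/2\le\varepsilon\le\varepsilon_0).
$$

On the support of $\beta_i$, one of the two points lies in $S$. So the right-hand side tends to 0 by (7.3). Together with the previous paragraph, this shows that $\{|x|<3/2\}$ is negligible. Every point of $\mathcal E_\infty$ can be steered into that set, and Step 2 completes the proof. ∎

*Proof of Theorem 1.3.* (i) Let $e_k(z)=\exp(i\pi k\cdot z/\rho)$ for $k\in\mathbb Z^d$. It suffices to show that

$$
\int e_j(x)\,e_k(y-x)\,dQ\to0\qquad\text{for }(j,k)\ne(0,0). \tag{7.4}
$$

Fix $k$, and let $h_\rho(x)=\mathbb E^Q[e_k(Y_0-X_0)\mid X_0=x]$. Then $|h_\rho|\le1$. Formula (7.1) with $f=g(x)e_k(y-x)$ gives

$$
\Big|\int_Dh_\rho\,\Delta g\,dx\Big|\le C\Big(\rho^{-1}\|g\|_\infty+\sup_S|\partial_{\mathbf n}g|\Big). \tag{7.5}
$$

If $j\ne0$, the choice $g=e_j$ shows that the integral in (7.4) is $O(\rho^{1-d})$.

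Now let $j=0$ and $k\ne0$. Pass to a subsequence along which $\int e_k(y-x)\,dQ\to\zeta$ and $h_\rho\to h$ weak-$*$ in $L^\infty(\{|x|>1\})$. We must show that $\zeta=0$.

*Step 1.* We show that $h\equiv\zeta$. By (7.5), $\int h\,\Delta g=0$ for every smooth $g$ with bounded support and $\partial_{\mathbf n}g=0$. So $h$ is a bounded harmonic function. Its component along a spherical harmonic of degree $l$ is a multiple of $|x|^{2-d-l}$, plus a constant if $l=0$. Test against that spherical harmonic times a radial cutoff equal to 1 near $S$. Green's formula shows that the multiple is zero. Thus $h$ is constant.

To identify the constant, take $g=\Gamma*\kappa$, where $\kappa$ is a smooth radial probability density supported in $\{2<|x|<3\}$. Then $|g|\le C$. The Newtonian potential of $\kappa$ is constant on $\{|x|<2\}$, so $\sup_S|\nabla g|\to0$. Hence (7.5) gives

$$
\int\kappa\,h_\rho\,dx-|\mathbb T_\rho|^{-1}\int_Dh_\rho\,dx\to0,
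$$

which means that $h\equiv\zeta$.

*Step 2.* We evaluate one limit in two ways. The functions $|J(x)k|^2\mathbf 1_D$ converge in $L^1(\{|x|>1\})$ to $|J_\infty(x)k|^2$. Step 1, and the same argument with $y$ in place of $x$, give

$$
\int e_k(y-x)\big(|J(x)k|^2+|J(y)k|^2\big)\,d\nu\to2\zeta\int_{|x|>1}|J_\infty(x)k|^2\,dx. \tag{7.6}
$$

On the other hand, (7.2) with $F=e_k$ gives $\int e_k(M)|Ak|^2d\nu=O(\rho^{1-d})$, and $e_k(M)=e_k(y-x)+O(1/\rho)$.

The cross term in $|Ak|^2$ does not contribute in the limit. Indeed, the integral of $|J(x)||J(y)|$ over $\{|x|,|y|\le b\}$ tends to 0 by Lemma 7.1. Its integral over the complement is at most $Cb^{-d/2}$ by the Cauchy–Schwarz inequality. So the left-hand side of (7.6) tends to 0, and $\zeta=0$.

(ii) We return to $\mathbb T_1$ and use the backward martingale construction of Le Jan [LJ]. Extend $B$ to negative times. Let $\mathbf m_t$ be the image of the uniform probability measure on $D$ under the flow from time $-t$ to time 0. It has the same law as $\mathbf Q_{r,t}/|D|$.

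The uniform distribution is stationary. Hence, for continuous $f$, the process $\mathbf m_t(f)$ is a bounded martingale in the filtration generated by the increments of $B$ on $[-t,0]$. It follows that $\mathbf m_t$ converges weakly, in probability, to a random probability measure $\mathbf m$ whose mean is uniform on $D$. Put $\mathbf Q_r=|D|\,\mathbf m$.

The measure $\mathbb E[\mathbf m_t\otimes\mathbf m_t]$ is the law of $(X_t,Y_t)$ for independent uniform starting points. By Theorem 1.1,

$$
\mathbb E[\mathbf m\otimes\mathbf m]=Q_r .
$$

Since $Q_r$ gives no mass to the diagonal, $\mathbf m$ has no atoms. By (i), $\operatorname{Var}\mathbf m(f)\to0$ as $r\to0$ for every continuous $f$ on $\mathbb T_1$. This proves (ii). ∎

The construction of $\mathbf m$ also applies when $d=2$. In that case Theorem 1.2 shows that $\mathbb E[\mathbf m\otimes\mathbf m]$ is carried by the diagonal, so $\mathbf m$ is a single atom, a.s.

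## Appendix

*Proof of Lemma 3.2.* We sum exterior solutions over the lattice, following Rayleigh's multipole method [R]. Let $g\in L^2(\mu)$ be even with mean zero, and set

$$
Tg(x)=\sum_{k\in\Lambda\setminus\{0\}}\big(w_g(x+k)-w_g(k)\big).
$$

The series converges absolutely, since $\nabla w_g(x)=O(|x|^{-d-1})$. The function $Tg$ is even, harmonic in $\{|x|<7\}$, and zero at the origin. So its restriction to $S$ is even with mean zero.

The function $w_g+Tg$ has a periodic gradient, so its increment along a basis vector $e$ of $\Lambda$ is constant. By evenness, this increment vanishes at $-e/2$. Thus $w_g+Tg$ is a harmonic function on $D$.

We claim that

$$
\sum_l(2l+d-2)\,\|(Tg)_l\|_\infty\le0.16\,(d-1)\,\|g\|_2 . \tag{A.1}
$$

Assume this for now. Then $T$ has norm at most $0.16$ on the even, mean zero functions in $L^2(\mu)$. So $g+Tg=f-\mu(f)$ has a solution with $\|g\|_2\le\|f-\mu(f)\|_2/0.84$, and this solution is smooth. We obtain

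$$
u_f=\mu(f)+w_g+Tg=\mu(f)+w_f+(Tg-w_{Tg}).
$$

On $S$ we have $\partial_{\mathbf n}(Tg-w_{Tg})=\sum_l(2l+d-2)(Tg)_l$. The lemma follows, since $0.16/0.84=4/21$.

To prove (A.1), let $N(x)=|x|^{2-d}$ and write $w_g$ as a single layer potential:

$$
w_g(x+k)=\sum_{j=2,4,\dots}\frac{2j+d-2}{d-2}\int_SN(k+x-y)\,g_j(y)\,\mu(dy).
$$

In the Taylor expansion of $N(k+x-y)$, the term of degree $l$ in $x$ and degree $j$ in $y$ is

$$
\frac{\nabla^nN(k)[x^{\otimes l},(-y)^{\otimes j}]}{l!\,j!},\qquad n=l+j. \tag{A.2}
$$

It is harmonic in each variable, so only the terms of degree $j$ in $y$ pair with $g_j$. In $Tg$, the terms with $l=0$ are subtracted, and those with odd $l$ cancel between $k$ and $-k$.

A Gegenbauer polynomial of positive index attains its maximum modulus on $[-1,1]$ at 1. Hence $|\nabla^nN(k)[u^{\otimes n}]|\le n!\binom{n+d-3}{n}|k|^{2-d-n}$ for unit vectors $u$. By Banach's theorem [Ba], a symmetric multilinear form on a Euclidean space attains its norm on the diagonal. So for $x,y\in S$, the modulus of (A.2) is at most $\binom nl\binom{n+d-3}n|k|^{2-d-n}$.

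We use the elementary bounds

$$
\frac{(2l+d-2)(2j+d-2)}{d-2}\binom{n+d-3}n\le\frac{(n+d-2)^2}{d-2}\binom{n+d-3}{n}\le(d-1)\binom{n+d-1}n,
$$

and $\sum_{l\text{ even}}\binom nl=2^{n-1}$. The number of points of $\mathbb Z^d$ with sup-norm $i$ is $(2i+1)^d-(2i-1)^d\le3^di^{d-1}$. Since $2\rho\ge8$ and $n\ge4$,

$$
\sum_{k\in\Lambda\setminus\{0\}}|k|^{2-d-n}\le8^{2-d-n}\,3^d\sum_{i\ge1}i^{-3}\le1.21\cdot3^d\,8^{2-d-n}.
$$

The left-hand side of (A.1) is therefore at most $1.21\cdot32\,b_d\,(d-1)\|g\|_2$, where

$$
b_d=\Big(\frac38\Big)^d\sum_{n=4,6,\dots}\binom{n+d-1}n4^{-n}
=\frac{2^{-d}+(3/10)^d}2-\Big(\frac38\Big)^d\Big(1+\frac{d(d+1)}{32}\Big).
$$

The numbers $b_3,b_4,b_5,b_6$ are less than $0.0035$, $0.0032$, $0.0025$ and $0.0018$, respectively. For $d\ge7$, the first term alone is less than $0.0041$. Since $1.21\cdot32\cdot0.0041<0.16$, this proves (A.1). ∎
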